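\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{example}[teo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\I}{\mathcal I}
\newcommand{\Sym}{\mathcal S^N}
\DeclareMathOperator{\tr}{tr}
\title{Comparison for Fully Nonlinear Degenerate Parabolic Equations without a Global Change of the Unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quote}\small
ABSTRACT. - We prove a comparison principle for bounded semicontinuous viscosity sub and supersolutions of degenerate parabolic equations, including equations that no change of the unknown makes monotone in the sense of Osgood. The theorem strictly contains that of Papi. It covers Bellman--Isaacs equations with arbitrarily degenerate diffusion $\s$ and with $\partial_uF\ge -C(1+|\s^\top\nabla u|^2)$ for any constant $C$, so that neither Papi's compatibility condition nor Kobylanski's smallness condition is needed. A smooth counterexample shows that, in this generality, the initial data must be ordered uniformly and not just pointwise. We apply the result to a pricing equation for Mortgage-Backed Securities.
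\end{quote}

\section{Introduction}
This paper is concerned with the comparison principle for the equation
\begin{equation}\label{GP}
\partial_tu+F(x,t,u,\nabla u,\nabla^2u)=0\qquad\text{in }\R^N\times(0,T),
\end{equation}
where $0<T<\infty$ and $u$ takes values in a compact interval $[a,b]$. The Hamiltonian $F$ is continuous on $\R^N\times[0,T)\times[a,b]\times\R^N\times\Sym$, with $\Sym$ the symmetric $N\times N$ matrices. It is nonincreasing in the matrix variable, and may degenerate in any way.

The classical theory requires $F(\cdot,u,\cdot)-F(\cdot,v,\cdot)\ge-C(u-v)$ for $u\ge v$, uniformly in the other variables; see \cite{CIL}, and \cite{GGIS,DFO} for unbounded domains. Ishii and Kobayasi \cite{IK} replaced $C(u-v)$ by $\Gamma(u-v)$, with $\Gamma$ an Osgood function. Both conditions fail in general when $u$ multiplies a gradient term. The usual remedy is to change the unknown, as in Barles and Murat \cite{BM} and in Lions and Souganidis \cite{LS}. Papi \cite[Theorem 3.6]{P} made a general principle of this: under the usual continuity assumptions, comparison holds if one increasing change of the unknown, defined on all of $[a,b]$, makes $F$ satisfy the Osgood inequality.

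The main test for such results is the equation with natural growth
\begin{equation}\label{NG}
\partial_tu-\tr(\s\s^\top\nabla^2u)-\la\mu,\nabla u\ra+H(x,t,u,\s^\top\nabla u)=0,
\end{equation}
where $H(x,t,u,\zeta)$ grows quadratically in $\zeta$. The bound that goes with this growth is
\begin{equation}\label{nat}
\partial_uH\ge-C(1+|\zeta|^2).
\end{equation}
Kobylanski \cite{K} proved comparison for (\ref{NG}) assuming instead that $\partial_uH\ge-c_\e-\e|\zeta|^2$ for every $\e>0$. One sufficiently small $\e$ is enough, and Diehl and Friz \cite{DF} use this on short time intervals to treat rough drivers. The smallness is what allows a global change of the unknown to be constructed. For nondegenerate $\s$, Harter and Richou \cite{HR} obtained uniqueness of continuous Markovian solutions of the associated backward stochastic equations without smallness, relying on the H\"older estimates of Xing and \v Zitkovi\'c \cite{XZ}. Such estimates are not available for degenerate equations. The results of \cite{DL,KL} go in another direction, that of unbounded solutions.

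Our main result, Theorem \ref{CP}, gives comparison under any one of a family of conditions $(O_K)$, $K\ge0$. The case $K=0$ already contains Papi's theorem. For $K>0$, the Osgood inequality has to hold only after the Hessians have been corrected by rank one matrices of size $K(u-v)$. As a consequence we obtain comparison for (\ref{NG}), and for its Bellman--Isaacs versions, under (\ref{nat}) with any $C$ and any bounded Lipschitz $\s$ (Theorem \ref{QG}). Neither of the two functions compared has to be continuous.

It is classical in the uniformly parabolic theory that small oscillation can replace the smallness of a coefficient \cite{LSU}, and the same principle underlies \cite{HR}. Here no oscillation estimate is known in advance. We make two different changes of the unknown, one for the subsolution and one for the supersolution, each effective only near a smooth graph adapted to that function. The resulting differential inequality shows both that the gap between the two functions cannot jump and that it cannot grow from zero.

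Like \cite{P}, and unlike \cite{K}, we work with bounded coefficients and with initial data ordered up to a modulus, see (\ref{init}). The second restriction cannot be avoided: Theorem \ref{CE} gives a smooth equation satisfying (\ref{nat}) with a bounded classical subsolution and supersolution that start from the same datum and cross at once.

Section \ref{MODEL} describes a motivating equation. Section \ref{COMPARISON} proves the comparison principle and relates it to \cite{P}. Section \ref{APPL} contains the applications and Section \ref{SHARP} the counterexamples.

\section{The MBS Model with Variable Risk Aversion}\label{MODEL}
The application in \cite{P} is a pricing equation for Mortgage-Backed Securities (MBS). We consider it in the more general form
\begin{equation}\label{DM}
\partial_tU-\tfrac12\tr(\s\s^\top\nabla^2U)-\la\mu,\nabla U\ra
+\frac{\la R(x,t,U)\s^\top\nabla U,\s^\top\nabla U\ra}{U+h+\xi}+r(U+h)-\tau h=0 .
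\end{equation}
Here $x$ collects the economic factors and $U+h$ is the price, while $r$, $\tau$ and $\xi$ are the interest rate, the coupon rate and a bank account. The matrix $\s$ is $N\times n$. Factors that record the past carry no noise, so the equation is degenerate.

In \cite{P}, $\s$ depends only on time and $R$ is a positive constant multiple of the identity, the risk aversion coefficient. One change of the unknown then controls the quadratic term in all directions. If the $n$ sources of risk are weighted differently, with weights that depend on the price, different directions may require incompatible changes of the unknown; Example \ref{nogauge} shows this obstruction in its simplest form. We shall solve (\ref{DM}) with no relation imposed among the entries of $R$, and leave aside its derivation from a market model.

\section{Comparison Principle}\label{COMPARISON}
Viscosity sub and supersolutions, and the closed parabolic semijets $\overline{\mathcal P}^{2,\pm}$, are understood as in \cite[Section 8]{CIL}. Subsolutions are upper semicontinuous and supersolutions are lower semicontinuous on $\R^N\times[0,T)$; for other functions one passes to the envelopes. A modulus is a continuous nondecreasing function on $[0,\infty)$ that vanishes at $0$. We write $\la x\ra=(1+|x|^2)^{1/2}$, and $C_b^2$ for the $C^2$ functions on $\R^N$ that are bounded together with their first and second derivatives.

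\begin{Def}
An \emph{Osgood function} is a modulus $\Gamma$, positive on $(0,\infty)$, such that $\int_0^1dr/\Gamma(r)=\infty$.
\end{Def}
If $\Gamma$ is an Osgood function and $C\ge0$, so is $\Gamma(r)+Cr$. This is clear if $\Gamma(r)\ge r$ near $0$. Otherwise $\Gamma(r_k)<r_k$ along a sequence $r_k\to0$, and each interval $[r_k/2,r_k]$ contributes at least $1/(2+2C)$ to the integral.

For $\lambda>0$, $\kappa\in\R$ and $j=(q,Q)\in\R^N\times\Sym$, put $|j|=\max(|q|,\|Q\|)$ and
\[
F^j_{\lambda,\kappa}(x,t,u,p,X)=\frac1\lambda F\big(x,t,u,\;q+\lambda(p-q),\;Q+\lambda(X-Q)+\kappa(p-q)\otimes(p-q)\big).
\]
Note that $F^j_{1,0}=F$ for every $j$.

\begin{Def}\label{OK}
Let $K\ge0$. We say that $F$ satisfies $(O_K)$ on $[a,b]$ if there is $\eta>0$, with $\eta K(b-a)\le\frac12$, for which the following holds. For every $M>0$ there is an Osgood function $\Gamma_M$, and then for every $d_0>0$ there is $e_0>0$, such that
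\begin{equation}\label{struct}
F^{\hat\jmath}_{\hat\lambda,Kd}(y,t,v,p,Y)-F^{j}_{\lambda,-Kd}(x,t,u,p,X)\le\Gamma_M(d)
\end{equation}
whenever $t\in(0,T)$, $u,v\in[a,b]$, $\alpha\ge1$,
\begin{gather*}
d=u-v\ge d_0,\qquad |\lambda-1|,\,|\hat\lambda-1|\le\eta Kd,\qquad |j|,\,|\hat\jmath|\le M,\\
p=\alpha(x-y),\qquad \alpha|x-y|^2+|x-y|\le e_0,
\end{gather*}
and
\begin{equation}\label{mat}
-3\alpha I_{2N}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le3\alpha\begin{pmatrix}I_N&-I_N\\-I_N&I_N\end{pmatrix}.
\end{equation}
\end{Def}

We also allow the preliminary change of the unknown used in \cite{P}. For a positive $z\in C^1([a,b])$ let $\Psi(u)=\int_a^uz^{-1/2}$, $\I=\Psi^{-1}$ and
\[
F_z(x,t,v,p,X)=\frac1{\I'(v)}F\big(x,t,\I(v),\I'(v)p,\I'(v)X+\I''(v)p\otimes p\big).
\]

\begin{teo}\label{CP}
Let $F$ be continuous, and assume the following.
\begin{itemize}
\item[(i)] $F(x,t,u,p,X+Y)\le F(x,t,u,p,X)$ for $Y\ge0$.
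\item[(ii)] On bounded sets of $(p,X)$, $F$ is uniformly continuous in $(p,X)$, uniformly with respect to $(x,t,u)$.
\item[(iii)] For some $K\ge0$ and some positive $z\in C^1([a,b])$, $F_z$ satisfies $(O_K)$ on $\Psi([a,b])$.
\item[(iv)] Either $K=0$, or $F(x,t,u,0,0)$ is bounded.
\end{itemize}
Let $u,v:\R^N\times[0,T)\to[a,b]$ be a subsolution and a supersolution of (\ref{GP}) such that, for some modulus $\omega$,
\begin{equation}\label{init}
u(x,0)-v(y,0)\le\omega(|x-y|),\qquad x,y\in\R^N.
\end{equation}
Then $u\le v$ in $\R^N\times[0,T)$.
\end{teo}

\begin{oss}
By (i), the corrections $\pm Kd$ decrease the left side of (\ref{struct}). In exchange, (\ref{struct}) has to tolerate the dilations $\lambda,\hat\lambda$. These are smaller than the corrections by the factor $\eta$, which we are free to choose. It is essential that $K$ and $\eta$ do not depend on $M$, whereas $\Gamma_M$ may depend on $M$ in any way. Condition (\ref{init}) holds whenever a uniformly continuous function lies between $u(\cdot,0)$ and $v(\cdot,0)$.
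\end{oss}

We measure the failure of comparison by
\[
\vartheta(t)=\lim_{r\downarrow0}\sup\big\{(u(x,s)-v(y,s))^+:\ |x-y|\le r,\ |s-t|\le r,\ s\in[0,T)\big\}
\]
for $0\le t<T$, and set $\vartheta=0$ for $t<0$. The idea of proving an Osgood inequality in the viscosity sense for such a function comes from \cite{IK,P}. We need two lemmas. The first one provides the smooth graphs.

\begin{lem}\label{tube}
Assume (ii), and let $F(x,t,u,0,0)$ be bounded. If $t_0\in[0,T)$ and $m>\vartheta(t_0)$, there are $w\in C_b^2$ and an open interval $I\subset(-\infty,T)$ containing $t_0$ such that
\begin{equation}\label{encl}
u\le w+m,\qquad v\ge w\qquad\text{in }\R^N\times(I\cap[0,T)).
\end{equation}
\end{lem}
\begin{proof}
Choose $r,\e>0$ such that $u(x,s)-v(y,s)\le m-2\e$ for $|x-y|\le2r$, $|s-t_0|\le r$. For such an $s$, let $w_s$ be the convolution of $x\mapsto\inf_{|y-x|\le r}v(y,s)$ with a fixed mollifier supported in the ball of radius $r$. Then
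\[
u(\cdot,s)-m+2\e\le w_s\le v(\cdot,s),
\]
and $|\nabla w_s|,\|\nabla^2w_s\|\le M$ with $M$ independent of $s$. By the assumptions, $|F|\le C$ for $|p|,\|X\|\le M+1$. Hence, for $0<\delta\le1$, the subsolution inequality prevents
\[
u-w_s-m+2\e-C(t-s)-\delta\la x\ra-\frac{\delta}{T-t}
\]
from attaining its maximum over $\R^N\times[s,T)$ at a time $t>s$. Letting $\delta\to0$, and arguing in the same way for $v$, we get
\[
u\le w_s+m-2\e+C(t-s),\qquad v\ge w_s-C(t-s)\qquad(s\le t<T).
\]
Take $0<r'<\min(r,T-t_0)$ with $2Cr'\le\e$. Then (\ref{encl}) holds with $s=(t_0-r')^+$, $w=w_s-\e$ and $I=(t_0-r',t_0+r')$.
\end{proof}

The second one is a version of Osgood's lemma above a threshold.

\begin{lem}\label{ode}
Let $\Gamma$ be an Osgood function and $c\ge0$. Let $\Theta$ be bounded and upper semicontinuous on $[t_1,t_2)$, with $\Theta(t_1)\le c$. Suppose that $\Theta'\le\Gamma(\Theta)$ in the viscosity sense at all points of $(t_1,t_2)$ where $\Theta>c$. Then $\int_c^{\Theta(t)}dr/\Gamma(r)\le t-t_1$ whenever $\Theta(t)>c$.
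\end{lem}
\begin{proof}
Fix $c'>c$ and $\e>0$, and let $G(\ell)=\int_{c'}^\ell dr/\Gamma(r)$. Suppose that $G(\max(\Theta(t),c'))-(t-t_1)-\e/(t_2-t)$ has a positive maximum $A$, attained at $\bar t$. Then $\bar t>t_1$ and $\Theta(\bar t)>c'$. The function $\varphi(t)=G^{-1}(A+t-t_1+\e/(t_2-t))$ touches $\Theta$ from above at $\bar t$, and $\varphi'(\bar t)>\Gamma(\Theta(\bar t))$, a contradiction. Now let $\e\to0$ and $c'\to c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CP}]
The functions $\Psi(u)$ and $\Psi(v)$ are a subsolution and a supersolution for $F_z$, and (i), (ii), (iv), (\ref{init}) are preserved. So we may assume that $F$ itself satisfies $(O_K)$ on $[a,b]$. We prove that $\vartheta\equiv0$. Suppose not, and let $t_0=\inf\{t:\vartheta(t)>0\}\in[0,T)$.

\medskip\noindent\emph{Step 1: a weighted gap.} Let $L=b-a$. Fix $\gamma>0$ with
\[
128\gamma\le\eta,\qquad128K\gamma^2\le1,\qquad384KL\gamma\le1,
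\]
and set $\beta(r)=16K\gamma^2(1-\cos(r/\gamma))$. Then
\begin{equation}\label{beta}
0\le\beta\le\min\Big(\frac14,\frac{\gamma}{12L}\Big),\quad
|\beta'|\le\min\Big(\frac{\eta K}8,\frac1{24L}\Big),\quad
\beta''\ge8K\ \text{ on }[-\gamma,\gamma].
\end{equation}
Put $m=\vartheta(t_0)+\gamma/4$ and $c=(m-\gamma/2)^+$. If $K>0$, take $w$ and $I$ from Lemma \ref{tube}. If $K=0$, then $\beta\equiv0$ and (\ref{encl}) will not be used; we take $w=0$ and $I=(-\infty,T)$. Let $M>0$ bound $|\nabla w|$ and $\|\nabla^2w\|$. Define
\[
B(x,y,t)=\beta\big(u(x,t)-w(x)-m\big)+\beta\big(v(y,t)-w(y)\big),
\]
so that $0\le B\le\min(\frac12,\frac\gamma{6L})$. Define $\Theta$ in the same way as $\vartheta$, with
\[
\frac{(u(x,s)-v(y,s))^+}{1-B(x,y,s)}\qquad\text{in place of}\qquad(u(x,s)-v(y,s))^+.
\]
Then $\Theta$ is upper semicontinuous on $(-\infty,T)$, and $\vartheta\le\Theta\le2\vartheta\le2L$. In Steps 2--4 we show that, in the viscosity sense,
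\begin{equation}\label{claim}
\Theta'\le2\Gamma_M(\Theta)\qquad\text{at all points of $I$ where }\Theta>c.
\end{equation}

\noindent\emph{Step 2: the two changes of the unknown.} Let $\varphi\in C^1$ touch $\Theta$ from above at $\bar t\in I$, where $\ell:=\Theta(\bar t)=\varphi(\bar t)>c$. In particular $\bar t\ge0$. After adding $(t-\bar t)^2$ to $\varphi$, we can find a compact interval $J\subset I\cap[0,T)$, which is a neighbourhood of $\bar t$ in $[0,T)$, such that $0<\varphi\le3L$ on $J$ and $\Theta<\varphi$ on $J\setminus\{\bar t\}$. On $\R^N\times J$ set
\[
U=u+\varphi(t)\beta(u-w-m),\qquad V=v-\varphi(t)\beta(v-w).
\]
Since $|\varphi\beta'|\le\frac18$, the maps $u\mapsto U$ and $v\mapsto V$ are increasing diffeomorphisms of $\R$ for each $(x,t)$. They and their inverses are $C^1$ in $t$ and $C^2$ in the remaining variables. Thus $U$ is upper and $V$ is lower semicontinuous, and test functions are transformed by the chain rule. With $\lambda=(1+\varphi\beta')^{-1}$, this reads
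\begin{gather*}
\partial_tu=\lambda(\partial_tU-\varphi'\beta),\qquad\nabla(u-w)=\lambda\nabla(U-w),\\
\nabla^2(u-w)=\lambda\nabla^2(U-w)-\lambda^3\varphi\beta''\,\nabla(U-w)\otimes\nabla(U-w),
\end{gather*}
and similarly for $v$ with $-\beta$ in place of $\beta$. Write $r_1=u(x,t)-w(x)-m$ and $r_2=v(y,t)-w(y)$. For $t$ in the interior of $J$ we obtain, in the viscosity sense,
\begin{equation}\label{UV}
\begin{aligned}
\partial_tU-\varphi'\beta(r_1)+F^j_{\lambda,-\kappa}(x,t,u,\nabla U,\nabla^2U)&\le0,\\
\partial_tV+\varphi'\beta(r_2)+F^{\hat\jmath}_{\hat\lambda,\hat\kappa}(y,t,v,\nabla V,\nabla^2V)&\ge0.
\end{aligned}
\end{equation}
Here $j=(\nabla w,\nabla^2w)(x)$, $\hat\jmath=(\nabla w,\nabla^2w)(y)$, and
\[
\lambda=\frac1{1+\varphi\beta'(r_1)},\quad\kappa=\lambda^3\varphi\beta''(r_1),\quad
\hat\lambda=\frac1{1-\varphi\beta'(r_2)},\quad\hat\kappa=\hat\lambda^3\varphi\beta''(r_2).
\]
All the coefficients are continuous functions of $(x,t,U)$, respectively $(y,t,V)$, so (\ref{UV}) also holds on the closed semijets.

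\medskip\noindent\emph{Step 3: doubling the variables.} On $\R^{2N}\times J$ consider the bounded function
\[
D=U(x,t)-V(y,t)-\varphi(t)=u(x,t)-v(y,t)-\varphi(t)(1-B).
\]
The definition of $\Theta$ gives two facts.
\begin{itemize}
\item[(a)] $D\to0$ along some sequence with $|x-y|\to0$ and $t\to\bar t$.
\item[(b)] Along any sequence with $|x-y|\to0$ and $t\to t'\in J$, we have $\limsup D\le\frac12(\Theta(t')-\varphi(t'))$. This bound is $0$ for $t'=\bar t$ and negative otherwise.
\end{itemize}
By (a), for every $\alpha\ge1$ and every sufficiently small $\delta=\delta(\alpha)>0$, the maximum of
\[
D(x,y,t)-\frac\alpha2|x-y|^2-\delta\la x\ra
\]
is at least $-1/\alpha$. Let $(x,y,s)$ be a maximum point, and evaluate all quantities there. We have $D\ge\frac\alpha2|x-y|^2-\frac1\alpha$, so $\alpha|x-y|^2$ is bounded independently of $\alpha$ and $\delta$. By (b), as $\alpha\to\infty$,
\begin{equation}\label{lim}
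D\to0,\qquad\alpha|x-y|^2\to0,\qquad s\to\bar t.
\end{equation}
Hence $d:=u(x,s)-v(y,s)=\ell(1-B)+o(1)$, and for large $\alpha$
\begin{equation}\label{d}
d\ge\ell/4,\qquad\varphi(s)/4\le d\le2\varphi(s).
\end{equation}
By (\ref{init}) this forces $s>0$, so $s$ is interior to $J$. From (\ref{beta}) and (\ref{d}) we get
\begin{equation}\label{lam}
\tfrac89\le\lambda,\hat\lambda\le\tfrac87,\qquad|\lambda-1|,\,|\hat\lambda-1|\le2\varphi(s)\frac{\eta K}8\le\eta Kd.
\end{equation}
We also have, for large $\alpha$,
\begin{equation}\label{kap}
\kappa,\,\hat\kappa\ge Kd.
\end{equation}
This is trivial if $K=0$. If $K>0$, then $r_1\le0\le r_2$ by (\ref{encl}). Since $\ell>m-\gamma/2$ and $\ell B\le\gamma/3$,
\[
r_2-r_1=m-d+w(x)-w(y)\le\tfrac56\gamma+o(1).
\]
Thus both $r_1$ and $r_2$ lie in $[-\gamma,\gamma]$, and $\kappa,\hat\kappa\ge(\frac89)^3\cdot\frac d2\cdot8K\ge Kd$.

\medskip\noindent\emph{Step 4: proof of (\ref{claim}).} We apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL} to $U-\delta\la\cdot\ra$ and $-V$. It requires the time components of their superjets to be locally bounded above when the other components are bounded, and this follows from (\ref{UV}). With $p=\alpha(x-y)$, it provides numbers with $\tau_1-\tau_2=\varphi'(s)$ and matrices satisfying (\ref{mat}) such that
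\[
(\tau_1,\,p+\delta\nabla\la x\ra,\,X+\delta\nabla^2\la x\ra)\in\overline{\mathcal P}^{2,+}U(x,s),\qquad
(\tau_2,p,Y)\in\overline{\mathcal P}^{2,-}V(y,s).
\]
For fixed $\alpha$, the quantities $p,X,j,\lambda,\kappa$ are bounded independently of $\delta$. By (ii) we may therefore take $\delta(\alpha)$ so small that dropping the terms in $\delta$ changes $F^j_{\lambda,-\kappa}$ by at most $1/\alpha$. Subtracting the inequalities (\ref{UV}), and using (i) and (\ref{kap}), we find
\[
\varphi'(s)(1-B)\le F^{\hat\jmath}_{\hat\lambda,Kd}(y,s,v,p,Y)-F^j_{\lambda,-Kd}(x,s,u,p,X)+\frac1\alpha .
\]
By (\ref{lim})--(\ref{lam}), condition $(O_K)$ applies with $d_0=\ell/4$ when $\alpha$ is large. Therefore $\varphi'(s)\le2\Gamma_M(d)+2/\alpha$. Since $\limsup d\le\ell$, we get $\varphi'(\bar t)\le2\Gamma_M(\ell)$, which is (\ref{claim}).

\medskip\noindent\emph{Step 5: conclusion.} We have $\Theta(t_1)=0$ for all $t_1<t_0$. Applying Lemma \ref{ode} and letting $t_1\uparrow t_0$, we obtain
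\begin{equation}\label{fin}
\int_c^{\Theta(t)}\frac{dr}{\Gamma_M(r)}\le2(t-t_0)\qquad\text{if }t\in I,\ t\ge t_0,\ \Theta(t)>c.
\end{equation}
At $t=t_0$ this gives $\vartheta(t_0)\le\Theta(t_0)\le c=(\vartheta(t_0)-\gamma/4)^+$. Hence $\vartheta(t_0)=0$ and $c=0$. The integral in (\ref{fin}) is then infinite whenever $\Theta(t)>0$, so $\Theta=0$ on $I$. This contradicts the definition of $t_0$.
\end{proof}

We now check that Theorem \ref{CP} contains the theorem of \cite{P}, and that the inclusion is strict.

\begin{oss}\label{contains}
The hypotheses of \cite[Theorem 3.6]{P} include (i), (\ref{init}) and the part of (ii) that concerns $p$. There are two more. The first is
\begin{multline}\label{P1}
F(y,t,u,p,Y+Z)-F(x,t,u,p,X+Z)\\
\le\nu\big(|x-y|(1+|p|)+\e_2|x-y|^2\big)+\nu_R(2\e_3),
\end{multline}
with moduli $\nu,\nu_R$. It is required whenever $\e_1,\e_2,\e_3\ge0$,
\[
-\e_1I_{2N}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\e_2\begin{pmatrix}I_N&-I_N\\-I_N&I_N\end{pmatrix}+\e_3I_{2N},
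\]
and $R$ bounds $|p|$, $\|Z\|$ and $\max(\e_1,2\e_2+\e_3)+2\e_3$. The second is a compatibility condition which implies that, for some $z$ and some Osgood function $\Gamma$,
\begin{equation}\label{P2}
F_z(x,t,u,p,X)-F_z(x,t,v,p,X)\ge-\Gamma(u-v)\qquad(u\ge v).
\end{equation}

Taking $x=y$, $X=\e_3I_N$, $Y=0$ and $\e_1=\e_2=0$ in (\ref{P1}), and using (i), we get the rest of (ii). Next, let $p=\alpha(x-y)$ and let (\ref{mat}) hold. Apply (\ref{P1}) to $\I'(v)p$, $\I'(v)X$, $\I'(v)Y$, with $Z=\I''(v)p\otimes p$, $\e_1=\e_2=3\alpha\I'(v)$ and $\e_3=0$. Together with (\ref{P2}) this gives
\[
F_z(y,t,v,p,Y)-F_z(x,t,u,p,X)\le C\nu\big(C(\alpha|x-y|^2+|x-y|)\big)+\Gamma(u-v).
\]
So $F_z$ satisfies $(O_0)$ with $\Gamma_M(r)=\Gamma(r)+r$, and Theorem \ref{CP} applies.
\end{oss}

\begin{example}\label{nogauge}
Let $\s(x,t)$ be a bounded Lipschitz $N\times2$ matrix that has rank two at some point. Let $k\ge4$, $[a,b]=[-1,1]$ and
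\[
F=-\tr(\s\s^\top X)+ku(\zeta_1^2-\zeta_2^2),\qquad\zeta=\s^\top p.
\]
By Theorem \ref{QG} below, $F$ satisfies the hypotheses of Theorem \ref{CP}. However, (\ref{P2}) fails for every $z$. Indeed, with $\psi=\sqrt z$,
\[
F_z(x,t,\Psi(u),p,X)=-\tr(\s\s^\top X)+(-\psi'+ku\psi)\zeta_1^2+(-\psi'-ku\psi)\zeta_2^2.
\]
Since $\zeta$ is arbitrary, (\ref{P2}) would make both functions $-\psi'\pm ku\psi$ nondecreasing. Their sum shows that $\psi$ is concave. Being also positive on $[-1,1]$, it satisfies $\psi'(-\frac12)<2\psi(-\frac12)$ and $-\psi'(\frac12)<2\psi(\frac12)$. On the other hand, the monotonicity of $-\psi'-ku\psi$ gives
\[
\psi'(-\tfrac12)-\psi'(\tfrac12)\ge\tfrac k2\big(\psi(-\tfrac12)+\psi(\tfrac12)\big),
\]
which is impossible for $k\ge4$.
\end{example}

\section{Application to Quadratic Hamiltonians and to the Financial Model}\label{APPL}
Consider a continuous Hamiltonian of the form
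\begin{equation}\label{isaacs}
F=\sup_i\inf_k\Big\{-\tr(\s_{ik}\s_{ik}^\top X)-\la\mu_{ik},p\ra+H_{ik}(x,t,u,\s_{ik}^\top p)\Big\},
\end{equation}
with arbitrary index sets and $N\times n$ matrices $\s_{ik}(x,t)$. We assume that every triple $(\s,\mu,H)=(\s_{ik},\mu_{ik},H_{ik})$ satisfies the following conditions on $[a,b]$, with the same constant $C_0>0$, modulus $\nu$ and Osgood function $\Gamma$.
\begin{description}
\item[$(\mathbf H_1)$] $\s(\cdot,t)$ and $\mu(\cdot,t)$ are bounded by $C_0$ and $C_0$-Lipschitz.
\item[$(\mathbf H_2)$] $|H(x,t,u,0)|\le C_0$, and
\begin{align*}
|H(x,t,u,\zeta)-H(x,t,u,\zeta')|&\le C_0(1+|\zeta|+|\zeta'|)|\zeta-\zeta'|,\\
|H(x,t,u,\zeta)-H(y,t,u,\zeta)|&\le\nu(|x-y|)(1+|\zeta|^2).
\end{align*}
\item[$(\mathbf H_3)$] $H(x,t,u,\zeta)-H(x,t,v,\zeta)\ge-\Gamma(u-v)-C_0(u-v)|\zeta|^2$ for $u\ge v$.
\end{description}

\begin{teo}\label{QG}
Under $(\mathbf H_1)$--$(\mathbf H_3)$, the Hamiltonian (\ref{isaacs}) satisfies the hypotheses of Theorem \ref{CP} with $z\equiv1$ and $K=8C_0$. Hence $u\le v$ for every subsolution $u$ and supersolution $v$ that take values in $[a,b]$ and satisfy (\ref{init}).
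\end{teo}
\begin{proof}
Conditions (i), (ii) and (iv) are immediate. The operation $F\mapsto F^j_{\lambda,\kappa}$ commutes with suprema and infima, so it suffices to prove (\ref{struct}) for a single triple, with uniform constants. Take
\[
K=8C_0,\qquad\eta=\min\Big(\frac1{120C_0},\frac1{2K(b-a)}\Big).
\]
We use the notation of Definition \ref{OK}; in particular $\lambda,\hat\lambda\in[\frac12,\frac32]$. Below, $C$ depends only on $C_0,N,n$, and $C_M$ may also depend on $M$.

Let $\s=\s(x,t)$, $\zeta=\s^\top p$ and $\zeta'=\lambda\zeta+(1-\lambda)\s^\top q$. Omitting the arguments $(x,t,u)$, we have
\begin{align*}
F^j_{\lambda,-Kd}(p,X)-F(p,X)={}&\frac{Kd}\lambda|\zeta-\s^\top q|^2+\Big(\frac1\lambda H(\zeta')-H(\zeta)\Big)\\
&-\frac{1-\lambda}\lambda\big(\tr(\s\s^\top Q)+\la\mu,q\ra\big).
\end{align*}
The first term is at least $Kd(\frac13|\zeta|^2-C_M)$, and the last is at least $-C_Md$. By $(\mathbf H_2)$,
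\[
|H(\zeta)|\le2C_0(1+|\zeta|^2),\qquad|H(\zeta')-H(\zeta)|\le|\lambda-1|(3C_0|\zeta|^2+C_M).
\]
So the middle term has absolute value at most
\[
|\lambda-1|(10C_0|\zeta|^2+C_M)\le\tfrac1{12}Kd|\zeta|^2+C_Md.
\]
The same computation applies at $y$, with $\hat\zeta=\s(y,t)^\top p$. We obtain
\begin{align*}
F^j_{\lambda,-Kd}(x,t,u,p,X)&\ge F(x,t,u,p,X)+2C_0d|\zeta|^2-C_Md,\\
F^{\hat\jmath}_{\hat\lambda,Kd}(y,t,v,p,Y)&\le F(y,t,v,p,Y)-2C_0d|\hat\zeta|^2+C_Md.
\end{align*}

Put $e=\alpha|x-y|^2+|x-y|$ and $S=|\zeta|^2+|\hat\zeta|^2$. By (\ref{mat}) and $(\mathbf H_1)$, each of the quantities
\[
\tr(\s\s^\top(x,t)X)-\tr(\s\s^\top(y,t)Y),\qquad\la\mu(x,t)-\mu(y,t),p\ra,\qquad|\zeta-\hat\zeta|
\]
is at most $Ce$. Hence $(\mathbf H_2)$ and $(\mathbf H_3)$ give
\[
F(y,t,v,p,Y)-F(x,t,u,p,X)\le(Ce+\nu(e))(1+S)+\Gamma(d)+C_0dS.
\]
The left side of (\ref{struct}) is therefore at most
\[
\Gamma(d)+C_Md+(Ce+\nu(e))(1+S)-C_0dS.
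\]
Choose $e_0$ with $Ce_0+\nu(e_0)\le C_0d_0$. Then (\ref{struct}) holds with the Osgood function $\Gamma_M(d)=\Gamma(d)+(C_M+C_0)d$.
\end{proof}

\begin{cor}\label{exist}
Assume $(\mathbf H_1)$--$(\mathbf H_3)$. Let $\underline k,\overline k\in C^1([0,T);[a,b])$ be a subsolution and a supersolution of (\ref{GP}) that are independent of $x$. Let $u_0$ be uniformly continuous, with $\underline k(0)\le u_0\le\overline k(0)$. Then (\ref{GP}) has exactly one continuous viscosity solution with $u(\cdot,0)=u_0$ and $\underline k\le u\le\overline k$. It is uniformly continuous on $\R^N\times[0,T']$ for every $T'<T$.
\end{cor}
\begin{proof}
Extend each $H_{ik}$ to be constant in $u$ on $(-\infty,a]$ and on $[b,\infty)$. Theorem \ref{QG} then applies to all bounded functions. For $\e\in(0,1)$ choose $w_\e\in C_b^2$ with $|w_\e-u_0|\le\e$. For large $C_\e$, the function $w_\e-\e-C_\e t$ is a subsolution and $w_\e+\e+C_\e t$ is a supersolution. Perron's method (\cite{I}, \cite[Section 4]{CIL}) gives a function $u$, lying between all these barriers, whose upper and lower envelopes are a subsolution and a supersolution. Both envelopes equal $u_0$ at $t=0$. Comparison now gives continuity, the bounds and uniqueness.

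The proof of Theorem \ref{CP} shows that $\vartheta\equiv0$ for the pair $(u,u)$. By Lemma \ref{tube}, for every $m>0$ each time has a neighbourhood in which $w\le u\le w+m$ for some $w\in C_b^2$. Uniform continuity follows from the compactness of $[0,T']$.
\end{proof}

We can now treat the equation of Section \ref{MODEL}.

\begin{cor}
Let $\s,\mu,h,\xi,r$ be bounded continuous functions of $(x,t)$, and let $R(x,t,U)$ be a bounded continuous $n\times n$ matrix. Suppose that, uniformly in the other variables, $\s,\mu$ are Lipschitz in $x$, $h,\xi,r,R$ are uniformly continuous in $x$, and $R$ is Lipschitz in $U$. Let $\underline k,\overline k\in C^1([0,T))$ be bounded and satisfy
\[
\underline k'+r(\underline k+h)-\tau h\le0\le\overline k'+r(\overline k+h)-\tau h,\qquad m_0:=\inf(\underline k+h+\xi)>0.
\]
Then, for every uniformly continuous $U_0$ with $\underline k(0)\le U_0\le\overline k(0)$, equation (\ref{DM}) has exactly one continuous viscosity solution with $U(\cdot,0)=U_0$ and $\underline k\le U\le\overline k$.
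\end{cor}
\begin{proof}
Replace the denominator in (\ref{DM}) by $\max(U+h+\xi,m_0)$. This does not change the equation for functions $U\ge\underline k$. The new Hamiltonian satisfies $(\mathbf H_1)$--$(\mathbf H_3)$ on every bounded interval, so Corollary \ref{exist} applies.
\end{proof}

\section{Counterexamples}\label{SHARP}
We first show that (\ref{init}) cannot be replaced by $u(\cdot,0)\le v(\cdot,0)$ in Theorem \ref{QG}. Thus, for data that are only ordered pointwise, the smallness condition of \cite{K} cannot be relaxed to (\ref{nat}).

\begin{teo}\label{CE}
There are $T>0$ and a smooth function $\s(y,t)$ on $\R\times[0,T]$, bounded together with all its derivatives, for which the equation
\begin{equation}\label{ce}
\partial_tu=\partial_y^2u+\s(y,t)^2\big(\partial_x^2u+u(\partial_xu)^2\big),\qquad(x,y)\in\R^2,
\end{equation}
has a classical subsolution $u_+$ and a classical supersolution $u_-$ with the following properties. Both are bounded and continuous on $\R^2\times[0,T)$, they have the same smooth initial datum, and $\sup_{\R^2}(u_+-u_-)(\cdot,t)>0$ for every $t\in(0,T)$.
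\end{teo}

We construct two profiles that violate comparison for an ordinary differential operator, and then switch them on behind a front that arrives from $y=+\infty$.

\begin{proof}
\emph{Step 1: the profiles.} For functions of $\theta\in\R$ let $\mathcal R[g]=g-g''-g(g')^2$. For $\e>0$ put
\[
r=\sqrt{\theta^2+\e^2},\quad q=\frac\e{r^2},\quad D=2e^{-r}-1,\quad P=\frac1{10}\arctan\frac\theta\e,\quad g_\pm=P\pm\frac D2 .
\]
Then
\[
\mathcal R[g_+]-\mathcal R[g_-]=D-D''-2PP'D'-D(P')^2-\tfrac14D(D')^2.
\]
We have $D-D''=-1+2e^{-r}(r+r^2)q^2$, $P'=q/10$ and $|D'|\le D+1\le2$. Consequently $|2PP'D'|\le\pi q/50$ and $-D(D')^2\le1$, so that
\[
\mathcal R[g_+]-\mathcal R[g_-]\le-\frac34+\frac{\pi q}{50}+\Big[2e^{-r}(r+r^2)-\frac D{100}\Big]q^2 .
\]
The bracket is bounded, and it is at most $-1/200$ for $r\le r_0$, with $r_0>0$ independent of $\e$. For $r\le r_0$ the last two terms therefore add up to at most $\pi^2/50<1/4$. For $r\ge r_0$ we have $q\le\e/r_0^2$. So we can fix $\e$ such that $\mathcal R[g_+]-\mathcal R[g_-]\le-\frac12$ on $\R$ and $D(0)>\frac12$.

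Let $f=\frac12(\mathcal R[g_+]+\mathcal R[g_-])$, so that $\pm(f-\mathcal R[g_\pm])\ge\frac14$. The functions $f,g_\pm$ are smooth and bounded, and all their derivatives are $O(\theta^{-2})$ at infinity. Hence there is $\e_1\in(0,\frac14)$ such that, for all constants $Z\in[1-\e_1,1]$ and $E\in[0,\e_1]$, the functions $G_\pm=f+Z(g_\pm-f)$ satisfy
\begin{equation}\label{prof}
\pm\big(G_\pm''+(G_\pm\mp E)(G_\pm')^2-(g_\pm-f)\big)\ge0.
\end{equation}

\emph{Step 2: the front.} Take $\chi\in C_c^\infty((0,\e_1))$ with $\int\chi^2=1$, and set
\[
Z(s)=\int\min(1,e^{s-s'})\chi(s')^2\,ds',\qquad W(s)=\int_{-\infty}^s\frac{ds'}{4+s'^2}.
\]
Then $Z'-Z''=\chi^2$, $0\le Z\le\min(1,e^s)$ and $0\le Z'\le e^s$. Moreover $Z\ge1-\e_1$ for $s\ge0$, and $Z=1$ for $s\ge\e_1$. In particular $(1+|s|)Z'\le CW'$. Also $0\le W\le\pi/2$ and $|W''|\le W'/2$.

For $0<t\le1$ put
\[
\theta=xe^y,\qquad s=\frac y{t^2}-\frac1{t^3},\qquad\s(y,t)=t^{-2}e^{-y}\chi(s),
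\]
and let $\s(y,0)=0$. On the support of $\s$ we have $0\le y-1/t\le t^2$. So $\s$ and each of its derivatives are $O(t^{-k}e^{-1/t})$ for some $k$, and $\s$ has the stated regularity. Note that
\[
\partial_ys=t^{-2},\qquad\partial_ts=t^{-4}-\frac{2s}t,\qquad\partial_y\theta=\theta,\qquad\s^2(\partial_x\theta)^2=t^{-4}\chi(s)^2.
\]
From now on $G_\pm=f(\theta)+Z(s)(g_\pm-f)(\theta)$, and primes on $G_\pm$ denote derivatives in $\theta$. With $\mathcal H=\partial_t-\partial_y^2$,
\begin{align*}
\mathcal HG_\pm={}&t^{-4}\chi^2(g_\pm-f)-\frac{2s}tZ'(g_\pm-f)\\
&-2t^{-2}Z'\theta(g_\pm-f)'-\theta G_\pm'-\theta^2G_\pm''.
\end{align*}
Hence, for some constant $C_1$,
\begin{equation}\label{err}
\big|\mathcal HG_\pm-t^{-4}\chi^2(g_\pm-f)\big|\le C_1\big(1+t^{-2}W'(s)\big).
\end{equation}

\emph{Step 3: correcting the error.} Since $2s/t\le\frac14t^{-4}+4t^2s^2$ and $s^2W'\le1$,
\[
\mathcal H\,W(s)\ge W'\Big(\frac12t^{-4}-\frac{2s}t\Big)\ge\frac14t^{-4}W'-4.
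\]
The quantity $(C_1t^{-2}-\frac{\e_1}{16}t^{-4})W'$ is bounded above. So for large $C_2$ the function $E=\frac{\e_1}4W(s)+C_2t$ satisfies $\mathcal HE\ge C_1(1+t^{-2}W')$. Take $T=\min(1,\e_1/(2C_2))$, so that $0\le E\le\e_1$, and define $u_\pm=G_\pm\mp E$. By (\ref{err}), and by (\ref{prof}) on the support of $\chi$,
\begin{align*}
\pm\mathcal Hu_\pm\le\pm t^{-4}\chi^2(g_\pm-f)&\le\pm t^{-4}\chi^2\big(G_\pm''+u_\pm(G_\pm')^2\big)\\
&=\pm\s^2\big(\partial_x^2u_\pm+u_\pm(\partial_xu_\pm)^2\big).
\end{align*}
Thus $u_+$ is a subsolution and $u_-$ is a supersolution of (\ref{ce}). As $t\to0$ we have $s\to-\infty$ locally uniformly, so both functions extend continuously with the initial value $f(xe^y)$. Finally, at $x=0$ and $s\ge\e_1$ we have $u_+-u_-\ge D(0)-2\e_1>0$.
\end{proof}

The last two examples concern the weight $|\s^\top p|^2$ in $(\mathbf H_3)$. The first shows that it cannot be enlarged by any nondecreasing unbounded function of a derivative in which there is no diffusion.

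\begin{example}
Let $\Lambda$ be any unbounded modulus, and consider $\partial_tu=u\,\Lambda(|\partial_xu|)$ for $x\in\R$, with values in $[0,1]$ and $T>1$. Choose a positive continuous function $P$ with $\Lambda(P(\ell))\ge\ell$ for $\ell\ge0$. Define $\ell(x)\ge0$ on an interval $(0,x_0]$ by
\[
x=\int_{\ell(x)}^\infty\frac{e^{-2s}}{2P(s)}\,ds,\qquad\ell(x_0)=0,
\]
and put $\ell=0$ for $x>x_0$. Let $u=v=0$ for $x\le0$, and for $x>0$ let
\[
u=\tfrac12(1+e^{-\ell})e^{-(1-t)^+\ell},\qquad v=1.
\]
The function $v$ is a supersolution, because test functions have zero time derivative, and zero gradient where $v\ne0$.

The upper envelope $u^*$ is a subsolution. For $0<x<x_0$ we have $\partial_xu\ge\frac12e^{-2\ell}|\ell'|=P(\ell)$, and the time derivative of a test function is at most $\ell u\le u\Lambda(\partial_xu)$. At $x=0$, $t\ge1$ there is no test function from above, because the right slope is infinite. At all other points $u^*$ is locally constant in $t$.

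Since $u(\cdot,0)$ is uniformly continuous and below $v(\cdot,0)$, condition (\ref{init}) holds. Yet $u^*(0,1)=\frac12>0=v(0,1)$.
\end{example}

The second shows that superquadratic growth cannot be allowed, even for the heat operator. It is an instance of the known phenomenon of interior gradient blow-up \cite{AF}.

\begin{example}
Consider $\partial_tu=\partial_x^2u+u|\partial_xu|^k$ with $k>2$, and fix $0<\gamma<\frac{k-2}{k-1}$. Let $\phi:[0,\infty)\to[1,2]$ be smooth on $(0,\infty)$, equal to $1+s^\gamma$ near $0$, and constant for large $s$. Since $k(1-\gamma)>2-\gamma$, we have $\phi'-\phi''-\frac12|\phi'|^k\le C$ for some $C>0$. Let $T=1/(2C)$, and put
\[
u(x,t)=\phi(x+t-T/2)-Ct\quad\text{if }x+t\ge T/2,\qquad u(x,t)=-2\quad\text{otherwise}.
\]
No test function touches $u$ from above on the line $x+t=T/2$, so $u$ is a subsolution. By symmetry $v(x,t)=-u(-x,t)$ is a supersolution. We have $u(x,0)\le v(y,0)$ for $|x-y|<T$, so (\ref{init}) holds, but $u(0,t)>0>v(0,t)$ for $T/2\le t<T$.
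\end{example}

\end{document}
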